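\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd,geometry,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\setlist[itemize]{label=$\triangleright$,itemsep=4pt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\barc}[2]{\operatorname{Bar}_{#1}(#2)}
\newcommand{\cl}[1]{\langle #1\rangle}

\title[Fillers in the bar construction]{Fillers in the bar construction, one level at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simplex in the bar construction of a monad algebra is a nested formal expression, such as $(1+2)+(4)$. Constantin, Fritz, Perrone and Shapiro proved that for a BC monad, every directed acyclic configuration of such simplices can be filled, although an inner horn may have no filler. We give a short, self-contained proof. The fillers come from an induction on the depth of nesting which has two cases, one for each BC axiom, and which requires no decomposition theory for squares in the simplex category. The unfillable horns come from three maps between sets with at most three elements. We also derive the failure of transitivity of partial evaluations for general monads from the fact that the polynomial $x+2$ does not factor.
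\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the extent to which simplices in the bar construction can be composed. Its purpose is to give a simpler proof of the answer found by Constantin, Fritz, Perrone and Shapiro~\cite{CFPS}.

\subsection*{Composing partial evaluations}

Fritz and Perrone~\cite{FP} interpreted the edges of the bar construction as \emph{partial evaluations}, like the one leading from $1+2+4$ to $3+4$. They observed that two consecutive edges extend to a triangle if the multiplication of the monad is weakly cartesian. The main theorem of~\cite{CFPS} extends this to all dimensions:
\begin{quote}
\emph{The bar construction of any algebra of a BC monad is inner span complete and has fillers for all directed acyclic configurations.}
\end{quote}
Two counterexamples from the same paper mark its limits. Inner $3$-horns of either kind may lack fillers, even for a weakly cartesian monad. And without the BC hypothesis, the partial evaluation relation may fail to be transitive, even on the terminal algebra of a finitary monad. We prove all three statements. The supplementary results of~\cite{CFPS} on degeneracies (stiffness and splitness) are not our subject.

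\subsection*{Comparison with the earlier proofs}

The proof in~\cite{CFPS} checks that certain squares of generating face maps are weak pullbacks, and then invokes Theorems~4.11 and~5.14 of the companion paper~\cite{CFPS2}. The first of these rests on the $\vee$-decomposition of diagrams in $\Delta$, a classification of pushouts, and their factorization into basic ones. We use none of these three tools. Instead we glue two faces of arbitrary dimensions directly, by asking whether both contain the last vertex. If they do, the gluing problem is $T$ applied to a smaller one. If they do not, it is a smaller one pasted with a naturality square of $\mu$. This shortcut is special to bar constructions, whereas~\cite{CFPS2} treats general simplicial sets.

The closest precedents are the two-dimensional argument of~\cite{FP} and the pasting proof that the bar construction of a cartesian monad is a nerve, which \cite[Section~4.1]{CFPS} traces to Trimble. Our last step, from two faces to an acyclic configuration, is not new. It is the usual induction along a Graham reduction, familiar from work on marginals and databases~\cite{Vorobev,BFMY} and brought to the directed setting in~\cite{CFPS2}.

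The horns in~\cite[Section~4.4]{CFPS} are built from six triply nested sums, with a separate obstruction for each horn. Ours exploit the same phenomenon, the interchangeability of equal summands, but both come down to the fact that a composite of bijections is a bijection. The example of non-transitivity in~\cite[Section~3.3]{CFPS} uses semimodules over $\N[\sqrt2]$, following~\cite{CHJ}. We keep its idea of passing through an expression which is both a sum and a product, and find such an expression among ordinary polynomials.

\subsection*{Outline}
\begin{itemize}
\item Section~\ref{sec:prelim} recalls BC monads and the bar construction.
\item Section~\ref{sec:negative} gives the two counterexamples (Theorems~\ref{thm:transitive} and~\ref{thm:horns}).
\item Section~\ref{sec:positive}, which is independent of Section~\ref{sec:negative}, proves the gluing property (Proposition~\ref{prop:glue}) and the main theorem (Theorem~\ref{thm:main}).
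\end{itemize}

\subsection*{Relevant background}
The reader needs the definitions of monads, algebras and simplicial sets, and the classical fact that the bar construction satisfies the simplicial identities~\cite[VII.6]{MacLane}. Everything else is proved here.

\subsection*{Notation and terminology}
The objects of $\Delta$ are the ordered sets $[n]=\{0,\dots,n\}$ for $n\ge0$, and its morphisms are the monotone maps. The injective ones are called \emph{coface maps}. The \emph{spine} of a finite totally ordered set consists of its singletons and its pairs of consecutive elements. When $TY$ is a set of formal expressions over $Y$, we follow~\cite{CFPS} in writing $\boxed{y}$ for the generator given by $y\in Y$.

\section{Preliminaries on monads and the bar construction}\label{sec:prelim}

\subsection{Weak pullbacks and BC monads}

A commutative square of sets
\[
\begin{tikzcd}
P \arrow{r} \arrow{d} & B \arrow{d} \\
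C \arrow{r} & D
\end{tikzcd}
\]
is a \emph{weak pullback} if $P\to B\times_D C$ is surjective. Pasting two weak pullbacks along a side gives a weak pullback, as one sees by lifting twice.

\begin{defn}[\cite{CHJ,CFPS}]
A monad $(T,\eta,\mu)$ on $\Set$ is \emph{BC} if $T$ preserves weak pullbacks and all naturality squares of $\mu$ are weak pullbacks. It is \emph{weakly cartesian} if, in addition, those of $\eta$ are weak pullbacks.
\end{defn}

\begin{ex}\label{ex:cm}
The commutative-monoid monad, where $TY$ consists of the finite formal sums over $Y$, is finitary and weakly cartesian~\cite[Example~8.2]{CHJ}. Indeed, two sums over $B$ and $C$ with the same image over $D$ can be reordered to match term by term, and then lifted term by term. A grouping of the terms of $(Tf)(t)$ into boxes induces such a grouping of the terms of $t$. Finally, if $(Tf)(t)$ has exactly one term, then so does $t$.
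\end{ex}

\subsection{The bar construction, recursively}

For a $T$-algebra $(A,e)$, the bar construction $X=\barc{T}{A}$ has $X_n=T^{n+1}A$, with face maps
\[
d_{n,0}=T^ne,\qquad d_{n,i}=T^{n-i}\mu_{T^{i-1}A}\quad(1\le i\le n).
\]
We include the augmentation $X_{-1}=A$. Degeneracies will play no role.

For a finite set $V\subseteq\N$, put $X_V=X_{|V|-1}$, regarded as the set of simplices with vertices named by $V$. In particular $X_\emptyset=A$. For $I\subseteq V$, deleting the other vertices gives a \emph{restriction} map $X_V\to X_I$, and restrictions compose by the simplicial identities. For $n\ge1$, the formulas above give $d_{n,i}=Td_{n-1,i}$ when $i<n$, and $d_{n,n}=\mu$. Hence, if $m=\max V$:
\begin{enumerate}[label=(R\arabic*),itemsep=4pt]
\item\label{R1} For $m\in I\subseteq V$, the restriction $X_V\to X_I$ is $T$ applied to the restriction $X_{V\setminus\{m\}}\to X_{I\setminus\{m\}}$.
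\item\label{R2} For $|V|\ge2$, the restriction $X_V\to X_{V\setminus\{m\}}$ is the component of $\mu$ at $T^{|V|-2}A$.
\end{enumerate}

\section{Obstructions to composition}\label{sec:negative}

\subsection{Failure of transitivity}

An element $s\in TA$ \emph{partially evaluates} to $t\in TA$, written $s\to t$, if some \emph{witness} $\tau\in TTA$ satisfies $\mu(\tau)=s$ and $(Te)(\tau)=t$.

\begin{thm}\label{thm:transitive}
For some finitary monad on $\Set$, the partial evaluation relation of the terminal algebra is not transitive.
\end{thm}

\begin{proof}
Let $TY$ be the set of polynomials in commuting variables $\boxed{y}$, for $y\in Y$, with coefficients in $\N$ and even constant term. These include the variables and are closed under substitution, so they form a finitary monad. Let $A=\{*\}$ and $x=\boxed{*}$. On $TTA$, the map $\mu$ replaces each variable $\boxed{p}$ by $p$, and $Te$ replaces it by $x$. So we have
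\[
x+2\;\to\;2x\;\to\;x^2,
\qquad\text{witnessed by}\quad
\boxed{x}+\boxed{2}\quad\text{and}\quad\boxed{2}\cdot\boxed{x}\,.
\]
As coefficients cannot cancel, any $\tau$ with $(Te)(\tau)=x^2$ is a single monomial $\boxed{p}\cdot\boxed{q}$ with $p,q\in TA$. Then $\mu(\tau)=pq$ has constant term divisible by $4$, so it is not $x+2$.
\end{proof}

\subsection{Inner horns without fillers}

Let $T$ now be the commutative-monoid monad, and let $X=\barc{T}{1}$ for the trivial monoid $1$, so that $X_0=T1=\N$. Maps of finite sets $f\colon E\to F$ and $g\colon F\to G$ determine
\[
\cl{f}=\sum_{b\in F}\boxed{|f^{-1}(b)|}\;\in X_1,
\qquad
\cl{f,g}=\sum_{c\in G}\boxed{\sum_{b\in g^{-1}(c)}\boxed{|f^{-1}(b)|}}\;\in X_2 .
\]
This is the standard description by trees, as in~\cite[Section~4.2]{CFPS}. Every triangle is of the form $\cl{f,g}$: take for $G$ its outer boxes and for $F$ its inner boxes, and give $E$ exactly $k$ elements over an inner box containing the number $k$. The face map $d_2$ removes the outer boxes, $d_0$ counts the terms in each of them, and $d_1$ adds up the numbers in each of them. Thus
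\begin{equation}\label{eq:edges}
\text{the edges $01$, $12$, $02$ of $\cl{f,g}$ are $\cl{f}$, $\cl{g}$, $\cl{gf}$.}
\end{equation}

\begin{thm}\label{thm:horns}
Let $T$ be the commutative-monoid monad, which is finitary and weakly cartesian, and let $A$ be any $T$-algebra. Then $\barc{T}{A}$ contains unfillable horns of both shapes $\Lambda^3_1$ and $\Lambda^3_2$. For neither of them does even the missing triangle exist.
\end{thm}

\begin{proof}
The homomorphisms $1\to A\to1$ make $\barc{T}{1}$ a retract of $\barc{T}{A}$, so we may take $A=1$. Let $u\colon\{1,2\}\to\{1,2,3\}$ be the inclusion, and let $p,q\colon\{1,2,3\}\to\{1,2\}$ have the values $(1,2,2)$ and $(1,1,2)$. Then
\[
\cl{p}=\cl{q},\qquad pu=\id,\qquad qu\text{ is constant}.
\]
Consider the following triangles, listed by their vertices.
\[
\begin{array}{c|cccc}
 & 012 & 013 & 023 & 123\\ \hline
\Lambda^3_1 & \cl{u,p} & \cl{u,q} & ? & \cl{p,\id}\\
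\Lambda^3_2 & \cl{\id,u} & ? & \cl{u,q} & \cl{u,p}
\end{array}
\]
By~\eqref{eq:edges}, each row is a horn. The shared edges $01,12,13$ in the first row are $\cl u,\cl p,\cl p$, and the shared edges $02,12,23$ in the second are $\cl u,\cl u,\cl p$. In both rows, the missing triangle $\cl{f,g}$ would satisfy $\cl f=\cl g=\cl{\id}$ and $\cl{gf}=\cl{qu}$. Then $f$ and $g$ would be bijections whose composite has a fibre of size two.
\end{proof}

\begin{remark}
The triangles $\cl{u,p}$ and $\cl{u,q}$ fill the same inner $2$-horn and have different third edges. This also recovers the non-uniqueness of composites from~\cite[Section~4.3]{CFPS}.
\end{remark}

\section{Fillers for BC monads}\label{sec:positive}

We first recall the two filler properties introduced in~\cite[Section~5]{CFPS2}. A \emph{complex} on a nonempty finite set $V\subseteq\N$ is a family $K$ of nonempty subsets, called \emph{faces}, which contains the singletons and is closed under passing to nonempty subsets. Deleting a vertex $v$, along with all faces containing it, leaves a complex $K-v$. One calls $K$ \emph{acyclic} if $|V|=1$, or if some vertex $v$ lies in only one maximal face and $K-v$ is acyclic. Such a deletion is a \emph{Graham reduction}. An acyclic complex which contains the spine of $V$ is \emph{directed acyclic}.

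A simplicial set $X$ is said to
\begin{itemize}
\item be \emph{inner span complete} if it takes every pushout in $\Delta$ of two coface maps to a weak pullback;
\item have \emph{fillers for directed acyclic configurations} if, for every directed acyclic complex $K$ on any $V$, every family $(x_F\in X_F)_{F\in K}$ compatible with restriction consists of the restrictions of one element of $X_V$.
\end{itemize}

\subsection{Gluing two faces}

We say that $I,J\subseteq V$ \emph{cover the spine} if each member of the spine of $V$ is contained in $I$ or in $J$.

\begin{prop}\label{prop:glue}
Let $X=\barc{T}{A}$ for a BC monad $T$. If $I,J\subseteq V$ cover the spine, then the square of restrictions
\[
\begin{tikzcd}
X_V \arrow{r} \arrow{d} & X_J \arrow{d} \\
X_I \arrow{r} & X_{I\cap J}
\end{tikzcd}
\]
is a weak pullback.
\end{prop}

\begin{proof}
Take $V=[n]$ and use induction on $n$. For $n=0$, one of $I,J$ equals $V$ and the claim is trivial. For $n\ge1$, let a prime denote removal of $n$. Then $I',J'$ cover the spine of $V'$, so their square is a weak pullback by induction.

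If $n\in I\cap J$, then by~\ref{R1} our square is the image of that one under $T$, which preserves weak pullbacks.

Otherwise we may assume by symmetry that $n\notin J$, which forces $\{n-1,n\}\subseteq I$. Our square is then the outer rectangle of
\[
\begin{tikzcd}
X_V \arrow{r}{\mu} \arrow{d}[swap]{TTr} & X_{V'} \arrow{r} \arrow{d}{Tr} & X_J \arrow{d} \\
X_I \arrow{r}{\mu} & X_{I'} \arrow{r} & X_{I\cap J},
\end{tikzcd}
\]
where the labels come from~\ref{R1} and~\ref{R2}, with $r$ the restriction $X_{V\setminus\{n-1,n\}}\to X_{I\setminus\{n-1,n\}}$. The left square is a naturality square of $\mu$, and the right one is the square of $I'$ and $J'=J$. Both are weak pullbacks, and hence so is the rectangle.
\end{proof}

\subsection{Inner spans and acyclic configurations}

The proposition already covers all the squares in the definition of inner span completeness. Seeing this takes only the universal property.

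\begin{lemma}\label{lem:pushout}
Let $h\colon[p]\to[n]$ and $k\colon[q]\to[n]$ form a pushout in $\Delta$ of coface maps $f\colon[m]\to[p]$ and $g\colon[m]\to[q]$. Then $h$ and $k$ are injective, their images $I$ and $J$ intersect in the image of $hf=kg$, and $I,J$ cover the spine.
\end{lemma}

\begin{proof}
Choose a monotone retraction $\rho$ of $f$. The pushout gives $w\colon[n]\to[q]$ with $wh=g\rho$ and $wk=\id$. So $k$ is injective, as is $h$ by symmetry. Moreover $h(a)=k(b)$ implies $b=g\rho(a)$, which identifies $I\cap J$.

If some $v$ lay outside $I\cup J$, the indicator functions of $\{i\ge v\}$ and $\{i>v\}$ would be distinct maps $[n]\to[1]$ agreeing on $I$ and on $J$. Hence $I\cup J=[n]$. If neither $I$ nor $J$ contained $\{i,i+1\}$, the transposition of $i$ and $i+1$ would be monotone on $I$ and on $J$. By the pushout property it would then be monotone on $[n]$, which is false.
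\end{proof}

\begin{thm}\label{thm:main}
If $T$ is a BC monad and $A$ is a $T$-algebra, then $\barc{T}{A}$ is inner span complete and has fillers for all directed acyclic configurations.
\end{thm}

\begin{proof}
The first claim is Proposition~\ref{prop:glue} together with Lemma~\ref{lem:pushout}.

For the second, let $(x_F)_{F\in K}$ be a compatible family on a directed acyclic complex $K$ with vertex set $V$. We use induction on $|V|$, the case $|V|=1$ being trivial. Choose a vertex $v$ lying in a unique maximal face $M$ and such that $K-v$ is acyclic, and put $W=V\setminus\{v\}$. Every face of $K$ is contained in $M$ or in $W$. In particular, $M$ and $W$ cover the spine of $V$, and $M$ contains the predecessor and the successor of $v$ whenever they exist. It follows that $K-v$ contains the spine of $W$.

By induction, the family restricted to $K-v$ has a filler $y\in X_W$. It agrees with $x_M$ on $M\cap W$, which is a face of $K-v$. Proposition~\ref{prop:glue} gives $z\in X_V$ restricting to both $x_M$ and $y$, and hence to every $x_F$.
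\end{proof}

\end{document}
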